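# Intuitionistic Modal Logics between CK and IK: Proof Theory and Finite Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constructive modal logic $\mathsf{CK}$ and the intuitionistic modal logic $\mathsf{IK}$ differ by three axioms. De Groot, Shillito and Clouston asked whether the logics in between have the finite model property. We prove that every combination of the three axioms does, also in the presence of any of $\mathsf D$, $\mathsf T$ and $\mathsf 4$. In particular, all these logics are decidable. We first give them a common single-succedent calculus, using Dalmonte and de Groot's idea of expressing an axiom by the way in which sequents are pruned. From this calculus we construct algebras that yield both cut-free completeness and finite countermodels.

## 1 Introduction

Modal operators are added to intuitionistic logic for two rather different reasons. In type theory they describe features of programs, and one keeps the principles that have a computational reading. This leads to *constructive* modal logics such as $\mathsf{CK}$ [5] and $\mathsf{CS4}$ [1]. Alternatively, one reads the Kripke semantics of classical modal logic in an intuitionistic metatheory. This leads to *intuitionistic* modal logics such as $\mathsf{IK}$ and $\mathsf{IS4}$ [10, 22]. A recent survey of both traditions is [21].

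The two basic systems are separated by three axioms:
$$\mathsf N:\ \Diamond\bot\to\bot,\qquad \mathsf C:\ \Diamond(p\vee q)\to\Diamond p\vee\Diamond q,\qquad \mathsf I:\ (\Diamond p\to\Box q)\to\Box(p\to q).$$
Adding only $\mathsf N$ to $\mathsf{CK}$ gives Wijesekera's logic $\mathsf{WK}$ [24]. The other combinations gained attention when Das and Marin showed that the choice affects even the $\Diamond$-free theorems [8]. De Groot, Shillito and Clouston then gave a common Kripke semantics for all eight logics. They asked whether these logics have the finite model property, and how the choice of base affects their extensions [16, Section X].

The two ends of the spectrum are well studied. The finite model property is known for $\mathsf{CK}$ [18] and $\mathsf{IK}$ [15, 22]. The transitive systems took much longer. Finite models for $\mathsf{CS4}$ were found by Balbiani, Diéguez and Fernández-Duque [3], a decision procedure and finite models for $\mathsf{IS4}$ by Girlando et al. [13, 14], and $\mathsf{IK4}$ was treated only recently [9, 14, 20].

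Less is known in between. There are cut-free nested calculi for $\mathsf{CK}$ [2], $\mathsf{WK}\oplus\mathsf C$ [8] and $\mathsf{IK}$ [23], and the intermediate logic $\mathsf{FIK}$, which uses a different axiom, is decidable [4, 12]. To our knowledge, the finite model property has remained open for
$$\mathsf{CK}\oplus\mathsf C,\quad \mathsf{WK}\oplus\mathsf C,\quad \mathsf{CK}\oplus\mathsf I,\quad \mathsf{WK}\oplus\mathsf I,\quad \mathsf{CK}\oplus\mathsf C\oplus\mathsf I$$
and for their extensions with $\mathsf D$, $\mathsf T$ and $\mathsf 4$. We settle all these cases.

We begin with a calculus. Its design comes from Dalmonte and de Groot's treatment of intuitionistic *monotone* modal logic [7]. Their sequents contain blocks, and the left implication rule moves the output formula. If the block that held the output survives this move (*pruning*), the calculus proves $(\Box\top\to\Diamond\varphi)\to\Diamond\varphi$. If the block is deleted (*thinning*), exactly this axiom is lost. They point out a similar contrast between the calculi of [23] and [2]. We use such a switch to control $\mathsf I$ independently of all other axioms. The restrictions on the rules for $\vee$ and $\bot$ that control $\mathsf C$ and $\mathsf N$ are adapted from [2].

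We then turn the calculus into an algebra, following the phase-semantic method for cut elimination [19]. The algebra is shown to be finite by a well-quasi-order argument of the kind used by Blok and van Alten [6]. Kruskal's theorem, which we need for the transitive logics, was applied earlier to expanding products [11] and, by Piazza, to deciding $\mathsf{IK4}$ [20]. Phase semantics ordinarily uses a monoid of contexts, but joining two nested sequents at an inner node does not give a nested sequent. We therefore quantify over their common extensions. This keeps all objects rooted trees, to which Kruskal's theorem applies.

For every $\mathrm{Ax}\subseteq\{\mathsf N,\mathsf C,\mathsf I,\mathsf D,\mathsf T,\mathsf 4\}$ we obtain the following results.

1. The logic $\mathsf{CK}\oplus\mathrm{Ax}$ has a sound and complete cut-free calculus (Theorems 3.8 and 4.8).
2. It has the finite model property and is decidable (Theorems 4.11 and 4.12). The same proof covers the known cases, including $\mathsf{CS4}$ and $\mathsf{IS4}$, and does not rely on them.
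3. The axioms $\mathsf C$ and $\mathsf N$ are needed only for formulas with a negative occurrence of $\vee$ and $\bot$, respectively (Corollary 4.9).

## 2 Modal logics between CK and IK

We recall the logics and their semantics, and reduce the search for finite frames to a search for finite algebras.

### 2.1 The logics

Formulas are built from proposition letters and $\bot$ using $\wedge,\vee,\to,\Box,\Diamond$. We put $\top:=\bot\to\bot$. Besides $\mathsf N$, $\mathsf C$ and $\mathsf I$, we use the following axioms:
$$\begin{array}{ll}
\mathsf K_\Box:\ \Box(p\to q)\to(\Box p\to\Box q)\qquad & \mathsf K_\Diamond:\ \Box(p\to q)\to(\Diamond p\to\Diamond q)\\
\mathsf T:\ (\Box p\to p)\wedge(p\to\Diamond p) & \mathsf 4:\ (\Box p\to\Box\Box p)\wedge(\Diamond\Diamond p\to\Diamond p)\\
\mathsf D:\ \Box p\to\Diamond p
\end{array}$$

**Definition 2.1.** The logic $\mathsf{CK}\oplus\mathrm{Ax}$ is the least set of formulas that contains intuitionistic propositional logic, $\mathsf K_\Box$, $\mathsf K_\Diamond$ and $\mathrm{Ax}$, and is closed under modus ponens, uniform substitution and necessitation.

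Thus $\mathsf{IK}=\mathsf{CK}\oplus\{\mathsf N,\mathsf C,\mathsf I\}$, and adding $\mathsf T$ and $\mathsf 4$ to $\mathsf{CK}$ and $\mathsf{IK}$ gives $\mathsf{CS4}$ and $\mathsf{IS4}$. From now on we fix $\mathrm{Ax}\subseteq\{\mathsf N,\mathsf C,\mathsf I,\mathsf D,\mathsf T,\mathsf 4\}$ and write $\mathsf L:=\mathsf{CK}\oplus\mathrm{Ax}$.

### 2.2 Relational and algebraic semantics

**Definition 2.2** ([16])**.** A *CK-frame* $(W,e,\le,R)$ consists of a preorder $(W,\le)$, a relation $R$ on $W$ and a world $e$ whose only $\le$-successor and only $R$-successor is $e$ itself. A valuation assigns to each proposition letter an upset containing $e$. The connectives $\wedge,\vee,\to$ are interpreted as usual, $\bot$ holds only at $e$, and
$$\begin{aligned}
x\Vdash\Box\varphi&\quad\text{iff}\quad\text{for all }y\ge x\text{ and all }z\text{ with }yRz,\ z\Vdash\varphi,\\
x\Vdash\Diamond\varphi&\quad\text{iff}\quad\text{for all }y\ge x\text{ there is }z\text{ with }yRz\text{ and }z\Vdash\varphi.
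\end{aligned}$$
The logic $\mathsf L$ has the *finite model property* if each formula outside $\mathsf L$ is refuted on a finite CK-frame that validates $\mathsf L$.

**Definition 2.3.** A *CK-algebra* is a Heyting algebra with an operator $\Box$ that preserves finite meets and a monotone operator $\Diamond$, such that $\Box a\wedge\Diamond b\le\Diamond(a\wedge b)$. It is an *$\mathsf L$-algebra* if it also validates $\mathrm{Ax}$.

Every CK-algebra validates $\mathsf K_\Box$ and $\mathsf K_\Diamond$, so every $\mathsf L$-algebra validates $\mathsf L$. The next lemma is a finite version of the segment construction of [16, 24].

**Lemma 2.4.** *For every finite CK-algebra $A$ there is a finite CK-frame that validates the same formulas.*

*Proof.* We count the improper filter $A$ as prime. A *segment* is a pair $(F,U)$ of a prime filter and a set of prime filters such that:

- if $\Box a\in F$, then every member of $U$ contains $a$;
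- if $\Diamond a\in F$, then some member of $U$ contains $a$.

Let $W$ be the set of segments. Put $(F,U)\le(G,V)$ if $F\subseteq G$, and $(F,U)R(G,V)$ if $G\in U$. The only segment with first component $A$ is $e:=(A,\{A\})$, so this is a finite CK-frame.

For a prime filter $F$, let $U_F$ be the set of prime filters that extend the filter $\Box^{-1}F:=\{a\mid\Box a\in F\}$. Then $(F,U_F)$ is a segment, because $A\in U_F$. If $\Diamond a\notin F$, then $U_{F,a}:=\{G\in U_F\mid a\notin G\}$ also forms a segment with $F$. Indeed, let $\Diamond b\in F$. The filter generated by $\Box^{-1}F$ and $b$ omits $a$, since $\Box c\in F$ and $c\wedge b\le a$ would give $\Diamond a\in F$. So it extends to a member of $U_{F,a}$.

By Birkhoff duality, $a\mapsto\{(F,U)\mid a\in F\}$ is a Heyting isomorphism from $A$ onto the upsets that contain $e$. It also preserves the modalities. For each of them, one inclusion holds by the definition of a segment. For the other, use the segment $(F,U_F)$ when $\Box a\notin F$, and the segment $(F,U_{F,a})$ when $\Diamond a\notin F$. ∎

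## 3 A sequent calculus for $\mathsf L$

We define the calculus $\mathcal C_{\mathsf L}$, prove that it is sound, and establish the one structural property that we need.

### 3.1 The sequent calculus $\mathcal C_{\mathsf L}$

**Definition 3.1.** A *tree* $\Lambda$ is a finite rooted tree in which each node $u$ carries a finite set $\Lambda(u)$ of *input formulas*. We use the following notation.

1. The relation $\lhd$ is the least relation on nodes that contains all parent–child pairs, is reflexive if $\mathsf T\in\mathrm{Ax}$, and is transitive if $\mathsf 4\in\mathrm{Ax}$.
2. Its reflexive transitive closure is $\sqsubseteq$. So $u\sqsubseteq w$ means that $u$ lies on the path from the root to $w$.
3. The tree $\Lambda[u:\Delta]$ arises by adding the formulas $\Delta$ to $\Lambda(u)$. The tree $\Lambda[u:\langle\Delta\rangle]$ arises by giving $u$ a new child that carries $\Delta$.
4. The set $\Lambda^\Box(u)$ consists of all $\varphi$ with $\Box\varphi\in\Lambda(u)$ and, if $\mathsf 4\in\mathrm{Ax}$, also of these formulas $\Box\varphi$ themselves.

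**Definition 3.2.** Let $\Lambda_u$ be the subtree of $\Lambda$ with root $u$. The *pruning* of $\Lambda$ at $u$ is
$$\Lambda{\downarrow}u:=\begin{cases}(\Lambda,u)&\text{if }\mathsf I\in\mathrm{Ax},\\(\Lambda_u,u)&\text{if }\mathsf I\notin\mathrm{Ax}.\end{cases}$$
A *position* is a pair of this form. A *sequent* $t\Rightarrow\chi$ consists of a position $t$ and an *output formula* $\chi$. The *generic successor* of a position $t=(\Lambda,v)$ is
$$s(t):=\Lambda[v:\langle\Lambda^\Box(v)\rangle]{\downarrow}w,\qquad\text{where $w$ is the new node.}$$

So in the presence of $\mathsf I$ the output may sit at any node, and the whole tree survives when the output moves. Without $\mathsf I$ the output sits at the root, and moving it to a node discards everything outside the subtree of that node.

**Definition 3.3.** The calculus $\mathcal C_{\mathsf L}$ has the following *output rules*, where $t=(\Lambda,v)$:
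$$\mathsf{id}\ \frac{}{t\Rightarrow p}\ (p\in\Lambda(v))\qquad
\wedge^\circ\ \frac{t\Rightarrow\varphi\quad t\Rightarrow\psi}{t\Rightarrow\varphi\wedge\psi}\qquad
\vee^\circ\ \frac{t\Rightarrow\varphi_i}{t\Rightarrow\varphi_1\vee\varphi_2}\qquad
\to^\circ\ \frac{(\Lambda[v:\varphi],v)\Rightarrow\psi}{t\Rightarrow\varphi\to\psi}$$
$$\Box^\circ\ \frac{s(t)\Rightarrow\varphi}{t\Rightarrow\Box\varphi}\qquad
\Diamond^\circ\ \frac{\Lambda{\downarrow}w\Rightarrow\varphi}{t\Rightarrow\Diamond\varphi}\ (v\lhd w)\qquad
\mathsf 4^\circ\ \frac{\Lambda{\downarrow}w\Rightarrow\Diamond\varphi}{t\Rightarrow\Diamond\varphi}\ (v\lhd w,\ \mathsf 4\in\mathrm{Ax})$$
It also has the following *input rules*, each with conclusion $(\Lambda,v)\Rightarrow\chi$.

| Rule | Premisses | Condition |
|---|---|---|
| $\bot^\bullet$ | none | $\bot\in\Lambda(u)$ and $u\sqsubseteq v$ |
| $\wedge^\bullet$ | $(\Lambda[u:\varphi,\psi],v)\Rightarrow\chi$ | $\varphi\wedge\psi\in\Lambda(u)$ |
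| $\vee^\bullet$ | $(\Lambda[u:\varphi_i],v)\Rightarrow\chi$ for $i=1,2$ | $\varphi_1\vee\varphi_2\in\Lambda(u)$, and $u\sqsubseteq v$ unless $\mathsf C\in\mathrm{Ax}$ |
| $\to^\bullet$ | $\Lambda{\downarrow}u\Rightarrow\varphi$ and $(\Lambda[u:\psi],v)\Rightarrow\chi$ | $\varphi\to\psi\in\Lambda(u)$ |
| $\Box^\bullet$ | $(\Lambda[w:\Lambda^\Box(u)],v)\Rightarrow\chi$ | $u\lhd w$ |
| $\Diamond^\bullet$ | $(\Lambda[u:\langle\varphi\rangle],v)\Rightarrow\chi$ | $\Diamond\varphi\in\Lambda(u)$ |
| $\mathsf d$ | $(\Lambda[u:\langle\emptyset\rangle],v)\Rightarrow\chi$ | $\mathsf D\in\mathrm{Ax}$ |
| $\mathsf n$ | $\Lambda{\downarrow}u\Rightarrow\bot$ | $\mathsf N\in\mathrm{Ax}$ |

The premisses displayed with output $\chi$ are the *main* premisses. A formula $\varphi$ is *derivable* if $\varepsilon\Rightarrow\varphi$ is, where $\varepsilon$ is the position with one node and no input formulas.

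**Example 3.4.** We write children as blocks $\langle\cdots\rangle$, and mark inputs by $\bullet$ and the output by $\circ$. Let $\mathsf I\in\mathrm{Ax}$ and $\theta:=\Diamond p\to\Box q$. Applying $\to^\circ$, $\Box^\circ$ and $\to^\circ$ backwards to the axiom $\mathsf I$ leads to the conclusion of
$$\to^\bullet\ \frac{\theta^\bullet,\langle p^\bullet\rangle,\Diamond p^\circ\qquad\quad\theta^\bullet,\Box q^\bullet,\langle p^\bullet,q^\circ\rangle}{\theta^\bullet,\langle p^\bullet,q^\circ\rangle}.$$
The right premiss follows by $\Box^\bullet$ and $\mathsf{id}$. The left premiss follows by $\Diamond^\circ$ and $\mathsf{id}$, because the block that held the output is still present.

### 3.2 Soundness and structural properties

A *theory* is a set of formulas that contains $\mathsf L$ and is closed under modus ponens. It need not be prime or consistent. We write $F+S$ for the least theory containing $F\cup S$. For theories $F$ and $G$, put $\Box^{-1}F:=\{\varphi\mid\Box\varphi\in F\}$, which is again a theory, and $\Diamond G:=\{\Diamond\varphi\mid\varphi\in G\}$. Since theories are closed under conjunction and $\Diamond$ is monotone,
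$$\psi\in G+\Box^{-1}F\quad\text{iff}\quad\Box(\gamma\to\psi)\in F\text{ for some }\gamma\in G,\tag{1}$$
$$\psi\in F+\Diamond G\quad\text{iff}\quad\Diamond\gamma\to\psi\in F\text{ for some }\gamma\in G.\tag{2}$$

Write $F\mathrel{\mathcal R}G$ if $\Box^{-1}F\subseteq G$ and $\Diamond G\subseteq F$. This relation is reflexive if $\mathsf T\in\mathrm{Ax}$ and transitive if $\mathsf 4\in\mathrm{Ax}$.

**Lemma 3.5.** *Let $F$ and $G$ be theories.*

1. *If $\Diamond G\subseteq F$, then $F\mathrel{\mathcal R}(G+\Box^{-1}F)$.*
2. *If $\mathsf I\in\mathrm{Ax}$ and $\Box^{-1}F\subseteq G$, then $(F+\Diamond G)\mathrel{\mathcal R}G$.*

*Proof.* The first item follows from (1) and $\mathsf K_\Diamond$. For the second, let $\Box\psi\in F+\Diamond G$. By (2) and $\mathsf I$ we have $\Box(\gamma\to\psi)\in F$ for some $\gamma\in G$. Hence $\gamma\to\psi\in G$, and so $\psi\in G$. ∎

A *realisation* of $\Lambda$ is a family of theories $F_x\supseteq\Lambda(x)$ such that $F_x\mathrel{\mathcal R}F_y$ whenever $y$ is a child of $x$. It follows that $F_x\mathrel{\mathcal R}F_y$ whenever $x\lhd y$. The sequent $(\Lambda,v)\Rightarrow\chi$ is *valid* if $\chi\in F_v$ for every realisation $F$ of $\Lambda$.

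Given a realisation $F$, a node $u$ and a theory $H\supseteq F_u$, we *enlarge $F$ at $u$ to $H$* in two passes.

- Going towards the root, put $G_u:=H$, and $G_x:=F_x+\Diamond G_y$ if $x$ has a child $y\sqsubseteq u$. At all other nodes put $G_x:=F_x$.
- Going away from the root $r$, put $F'_r:=G_r$, and $F'_y:=G_y+\Box^{-1}F'_x$ if $y$ is a child of $x$.

**Lemma 3.6.** *The family $F'$ is a realisation of $\Lambda$ with $H\subseteq F'_u$. If $x\sqsubseteq u$ and $(\Lambda,x)$ is a position, then $F'_x=G_x$.*

*Proof.* If $y$ is a child of $x$, then $\Diamond G_y\subseteq G_x\subseteq F'_x$, so $F'_x\mathrel{\mathcal R}F'_y$ by Lemma 3.5(1). If $\mathsf I\notin\mathrm{Ax}$, the last claim concerns only the root. If $\mathsf I\in\mathrm{Ax}$, Lemma 3.5(2) gives $\Box^{-1}G_x\subseteq G_y$ along the path from the root to $u$. Hence the second pass changes nothing on this path. ∎

**Proposition 3.7.** *Every rule of $\mathcal C_{\mathsf L}$ preserves validity.*

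*Proof.* Suppose the premisses are valid, and let $F$ realise the tree $\Lambda$ of the conclusion. Note that $F$ restricts to a realisation of each subtree, and that $\Lambda^\Box(u)\subseteq\Box^{-1}F_u$. This makes the cases $\mathsf{id}$, $\wedge^\circ$, $\vee^\circ$, $\Diamond^\circ$, $\mathsf 4^\circ$, $\wedge^\bullet$, $\to^\bullet$ and $\Box^\bullet$ immediate.

*Rules $\bot^\bullet$ and $\mathsf n$.* An inconsistent theory contains $\Box\bot$, so inconsistency passes from a node to its children. With $\mathsf N$ it also passes to the parent. For either rule it follows that $F_v$ is inconsistent.

*Rules $\Diamond^\bullet$ and $\mathsf d$.* If $\Diamond\varphi\in F_u$, Lemma 3.5(1) allows us to assign $(\mathsf L+\varphi)+\Box^{-1}F_u$ to the new child. For $\mathsf d$, take $\varphi=\top$.

*Rule $\to^\circ$.* Enlarge $F$ at $v$ to $F_v+\varphi$. By Lemma 3.6 and the premiss, $\psi\in F_v+\varphi$. So $\varphi\to\psi\in F_v$.

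*Rule $\Box^\circ$.* Let $G:=\Box^{-1}F_v$. It suffices to realise the tree of $s(t)$ with $G$ at the new node, for then $\varphi\in G$. Without $\mathsf I$ there is no other node. With $\mathsf I$, enlarge $F$ at $v$ to $F_v+\Diamond G$ and use Lemmas 3.6 and 3.5(2).

*Rule $\vee^\bullet$.* For $i=1,2$, enlarge $F$ at $u$ to $F_u+\varphi_i$, and call the results of the two passes $G^i$ and $F^i$. The premisses give $\chi\in F^1_v\cap F^2_v$. We show that this intersection is $F_v$. Let $z$ be the last node with $z\sqsubseteq u$ and $z\sqsubseteq v$.

First, $G^1_x\cap G^2_x=F_x$ for all $x$ on the path from $u$ to $z$. At $u$ this holds because $\varphi_1\vee\varphi_2\in F_u$. If $z\ne u$, then $\mathsf C\in\mathrm{Ax}$. Suppose the claim holds at $y$, let $x$ be the parent of $y$, and let $\psi\in G^1_x\cap G^2_x$. By (2) there are $\gamma_i\in G^i_y$ with $\Diamond\gamma_i\to\psi\in F_x$. Then $\gamma_1\vee\gamma_2\in F_y$, so $\Diamond(\gamma_1\vee\gamma_2)\in F_x$, and $\mathsf C$ yields $\psi\in F_x$.

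Now $(\Lambda,z)$ is a position, since without $\mathsf I$ the node $z=v$ is the root. So $F^1_z\cap F^2_z=F_z$ by Lemma 3.6. This equality propagates along the path from $z$ to $v$. Suppose it holds at $x$, and let $y$ be the next node. Then $y\not\sqsubseteq u$, so $F^i_y=F_y+\Box^{-1}F^i_x$. If $\psi$ lies in both theories, then (1), with the two witnesses conjoined, gives $\gamma\in F_y$ such that $\Box(\gamma\to\psi)\in F^1_x\cap F^2_x=F_x$. Hence $\psi\in F_y$. ∎

The theory $\mathsf L$ realises the tree of $\varepsilon$, so we obtain:

**Theorem 3.8 (Soundness).** *Every formula derivable in $\mathcal C_{\mathsf L}$ belongs to $\mathsf L$.*

Weakening, contraction and the modal structural rules can be treated together. A *morphism* $h:\Lambda\to\Gamma$ is a map on nodes that preserves $\lhd$ and satisfies $\Lambda(u)\subseteq\Gamma(h(u))$ for all $u$. It suffices to check preservation of $\lhd$ on parent–child pairs. Morphisms also preserve $\sqsubseteq$.

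For positions, put $(\Lambda,v)\preceq(\Gamma,x)$ if some morphism sends $v$ to $x$. This is a preorder, and $s$ is monotone. By restriction, every morphism $h:\Lambda\to\Gamma$ gives
$$\Lambda{\downarrow}u\preceq\Gamma{\downarrow}h(u)\quad\text{for all nodes }u.\tag{3}$$
Moreover, sending the new node to $y$ shows that
$$s(\Gamma{\downarrow}x)\preceq\Gamma[y:\Gamma^\Box(x)]{\downarrow}y\quad\text{whenever }x\lhd y.\tag{4}$$

**Proposition 3.9.** *If $t\Rightarrow\chi$ is derivable and $t\preceq t'$, then $t'\Rightarrow\chi$ is derivable.*

*Proof.* We use induction on the derivation. Let $h$ witness $t\preceq t'$. Apply the last rule to $t'\Rightarrow\chi$ at the $h$-images of the nodes involved. Its condition still holds, because $h$ preserves input formulas, $\lhd$ and $\sqsubseteq$. If the rule creates a node, extend $h$ by sending new node to new node. Using (3) where a premiss is pruned, each new premiss lies $\preceq$-above the corresponding old one. So the induction hypothesis applies. ∎

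## 4 Completeness and finite models

Fix a formula $\varphi_0$ of modal depth $d$, and let $\Sigma$ consist of its subformulas and $\bot$. We build an $\mathsf L$-algebra that validates $\varphi_0$ only if $\varphi_0$ is derivable. We then show that such an algebra can be chosen finite.

### 4.1 An algebra of positions

The construction is carried out in either of two universes.

**Definition 4.1.**

1. The *flat universe* consists of all trees with input formulas from $\Sigma$, and all morphisms between them.
2. The *graded universe* is used only if $\mathsf T,\mathsf 4\notin\mathrm{Ax}$. Each node has a *level* in $\{0,\dots,d\}$. The root may have any level, and children of a node of level $l$ have level $l+1$. A node of level $l$ carries only formulas from $\Sigma$ of modal depth at most $d-l$. Morphisms must preserve levels.

A formula is *allowed* at a node if the universe permits that node to carry it. The level of a position $(\Lambda,v)$ is the level of $v$, and $\varepsilon$ has level $0$. Derivability ignores levels.

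Fix a universe, and let $P$ be the set of its positions, preordered by its morphisms. Let $Z\subseteq P$ be the upset of all $(\Lambda,v)$ such that $\bot\in\Lambda(u)$ for some $u\sqsubseteq v$.

**Definition 4.2.** A *test* is a tuple $\tau=(\Gamma,x,y,\chi)$, where $(\Gamma,y)\in P$, $\chi\in\Sigma$, and $x$ is a node of $\Gamma$ such that $x\sqsubseteq y$ unless $\mathsf C\in\mathrm{Ax}$. We put $\operatorname{pos}\tau:=\Gamma{\downarrow}x$, and call $\tau$ *derivable* if $(\Gamma,y)\Rightarrow\chi$ is. We write $\tau\preceq(\Gamma',x',y',\chi)$ if some morphism $\Gamma\to\Gamma'$ sends $x$ to $x'$ and $y$ to $y'$.

An upset $X\subseteq P$ *settles* $\tau$ if every test $\tau'\succeq\tau$ with $\operatorname{pos}\tau'\in X\cup Z$ is derivable. The *closure* of $X$ is the upset
$$\operatorname{cl}X:=\{t\in P\mid\text{every test $\tau$ that is settled by $X$ and has }t\preceq\operatorname{pos}\tau\text{ is derivable}\}.$$

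The map $\operatorname{pos}$ is monotone by (3). If $X$ settles $\tau$, then it settles every $\tau'\succeq\tau$.

**Lemma 4.3.** *The operator $\operatorname{cl}$ is monotone and idempotent. Moreover, $X\cup Z\subseteq\operatorname{cl}X$ and $X\cap\operatorname{cl}Y\subseteq\operatorname{cl}(X\cap Y)$ for all upsets $X,Y$.*

*Proof.* Monotonicity and the first inclusion are immediate. Suppose $X$ settles $\tau$. A test $\tau'\succeq\tau$ with $\operatorname{pos}\tau'\in\operatorname{cl}X$ is also settled by $X$, and is therefore derivable. So $\operatorname{cl}X$ settles $\tau$, which gives idempotence.

Let $t\in X\cap\operatorname{cl}Y$, and let $X\cap Y$ settle a test $\tau$ with $t\preceq\operatorname{pos}\tau$. Every $\tau'\succeq\tau$ has $\operatorname{pos}\tau'\in X$, so $Y$ settles $\tau$. Hence $\tau$ is derivable. ∎

Thus $\operatorname{cl}$ is a nucleus on the Heyting algebra of upsets of $P$. In particular, it preserves finite intersections, and the *closed* sets $X=\operatorname{cl}X$ form a complete Heyting algebra $\mathbb A$. Meets and implication in $\mathbb A$ are those of upsets, while $X\vee Y=\operatorname{cl}(X\cup Y)$ and $0=\operatorname{cl}\emptyset$.

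For $\chi\in\Sigma$, let $\operatorname{Der}(\chi)$ be the set of $t\in P$ such that $t\Rightarrow\chi$ is derivable. It is an upset by Proposition 3.9.

**Lemma 4.4.**

1. *Each set $\operatorname{Der}(\chi)$ is closed.*
2. *Let $X$ be closed and $(\Lambda,v)\in P$. Consider an application at this position of $\wedge^\bullet$, $\to^\bullet$, $\Box^\bullet$, $\Diamond^\bullet$ or $\mathsf d$, or of $\vee^\bullet$ with $u=v$. Suppose the positions of its main premisses lie in $X$ and, in the case of $\to^\bullet$, the other premiss is derivable. Then $(\Lambda,v)\in X$.*

*Proof.* (1) The test $(\Lambda,v,v,\chi)$ is always settled by $\operatorname{Der}(\chi)$, where we use $\bot^\bullet$ for the positions in $Z$. So it is derivable if $(\Lambda,v)\in\operatorname{cl}\operatorname{Der}(\chi)$.

(2) Let $X$ settle $\tau=(\Gamma,x,y,\chi)$, and let $h:\Lambda\to\Gamma$ send $v$ to $x$. Apply the same rule to $(\Gamma,y)\Rightarrow\chi$ at the $h$-images of the nodes involved. For $\vee^\bullet$ this is permitted by the definition of a test. For $\to^\bullet$ the other premiss is derivable by (3) and Proposition 3.9.

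Each main premiss gives a test $\tau_i=(\Gamma_i,x,y,\chi)\succeq\tau$. The position $\operatorname{pos}\tau_i$ lies above that of the corresponding original premiss, and hence in $X$. So each $\tau_i$ is derivable, and therefore $\tau$ is. This shows $(\Lambda,v)\in\operatorname{cl}X=X$. ∎

### 4.2 The modal operators

**Definition 4.5.** For an upset $X$, define the upsets
$$\Box_0X:=\{t\mid s(t)\in X\},\qquad\Diamond_0X:=\{(\Lambda,v)\mid\Lambda{\downarrow}w\in X\text{ for some $w$ with }v\lhd w\}.$$
For closed $X$, put $\Box X:=\operatorname{cl}\Box_0X$. If $\mathsf 4\notin\mathrm{Ax}$, put $\Diamond X:=\operatorname{cl}\Diamond_0X$. If $\mathsf 4\in\mathrm{Ax}$, let $\Diamond X$ be the least closed set $Y$ with $\Diamond_0X\cup\Diamond_0Y\subseteq Y$.

In the graded universe, $\preceq$ and $\operatorname{cl}$ act on each level separately. There we use these clauses at the levels below $d$, and let $\Box X$ and $\Diamond X$ agree with $X$ at level $d$.

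**Proposition 4.6.** *With these operators, $\mathbb A$ is an $\mathsf L$-algebra.*

*Proof.* Identity operators satisfy all the axioms. So in the graded universe we only need to check the inequalities at levels below $d$. Let $X$ and $Y$ be closed.

*Axiom $\mathsf 4$.* We have $s(t)\preceq s(s(t))$, by sending the new node of $s(t)$ to that of $s(s(t))$. This uses the transitivity of $\lhd$ and the fact that $\Lambda^\Box(v)$ retains the boxed formulas. Hence $\Box_0X\subseteq\Box_0\Box_0X$, and so $\Box X\subseteq\Box\Box X$. Furthermore, $\Diamond X$ is closed and contains $\Diamond_0\Diamond X$, so $\Diamond\Diamond X\subseteq\Diamond X$.

*The laws of CK-algebras.* Both $\Box_0$ and $\operatorname{cl}$ preserve finite intersections, and $\Diamond$ is monotone. Let $(\Lambda,v)\in\Box_0X\cap\Diamond_0Y$, with $v\lhd w$ and $\Lambda{\downarrow}w\in Y$. Put $\Lambda':=\Lambda[w:\Lambda^\Box(v)]$. By (4) we have $\Lambda'{\downarrow}w\in X\cap Y$, so $(\Lambda',v)\in\Diamond_0(X\cap Y)$. Lemma 4.4(2) gives $(\Lambda,v)\in\operatorname{cl}\Diamond_0(X\cap Y)$. By Lemma 4.3 it follows that
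$$\Box X\cap\operatorname{cl}\Diamond_0Y\subseteq\operatorname{cl}\Diamond_0(X\cap Y).\tag{5}$$
If $\mathsf 4\notin\mathrm{Ax}$, this is the remaining law. Otherwise, let $Y':=\Box X\to\Diamond(X\cap Y)$. Then $\Diamond_0Y\subseteq Y'$ by (5). Also $\Diamond_0Y'\subseteq Y'$, because
$$\Box X\cap\Diamond_0Y'\subseteq\Box\Box X\cap\Diamond_0Y'\subseteq\operatorname{cl}\Diamond_0(\Box X\cap Y')\subseteq\operatorname{cl}\Diamond_0\Diamond(X\cap Y)\subseteq\Diamond(X\cap Y).$$
Hence $\Diamond Y\subseteq Y'$, as required.

*Axiom $\mathsf T$.* Since $\lhd$ is reflexive, $X\subseteq\Diamond_0X\subseteq\Diamond X$. If $(\Lambda,v)\in\Box_0X$, then $(\Lambda[v:\Lambda^\Box(v)],v)\in X$ by (4). So $(\Lambda,v)\in X$ by Lemma 4.4(2). Hence $\Box X\subseteq X$.

*Axiom $\mathsf D$.* Lemma 4.4(2) for the rule $\mathsf d$ gives $\Diamond P=P$. So $\Box X=\Box X\cap\Diamond P\subseteq\Diamond X$.

*Axiom $\mathsf N$.* It suffices to show $\Diamond_00\subseteq0$. Let $(\Lambda,v)\in\Diamond_00$, with witness $w$. Since $0\subseteq\operatorname{Der}(\bot)$, the sequent $\Lambda{\downarrow}w\Rightarrow\bot$ is derivable. For any test $(\Gamma,x,y,\chi)$ and morphism $h:\Lambda\to\Gamma$, the sequent $\Gamma{\downarrow}h(w)\Rightarrow\bot$ is then derivable too. So the test is derivable by $\mathsf n$. Thus $(\Lambda,v)\in0$.

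*Axiom $\mathsf C$.* We first show that
$$\Diamond_0(X\vee Y)\subseteq\operatorname{cl}(\Diamond_0X\cup\Diamond_0Y).\tag{6}$$
Let $(\Lambda,v)$ belong to the left-hand side, with witness $w$. Let $\Diamond_0X\cup\Diamond_0Y$ settle $\tau=(\Gamma,x,y,\chi)$, and let $h:\Lambda\to\Gamma$ send $v$ to $x$. Since $\mathsf C\in\mathrm{Ax}$, the tuple $\sigma:=(\Gamma,h(w),y,\chi)$ is a test. It has the same sequent as $\tau$, and $\Lambda{\downarrow}w\preceq\operatorname{pos}\sigma$. As $\Lambda{\downarrow}w\in\operatorname{cl}(X\cup Y)$, it suffices to show that $X\cup Y$ settles $\sigma$.

Let $g$ witness $\sigma\preceq(\Gamma',z',y',\chi)$, where $\Gamma'{\downarrow}z'$ lies in $X\cup Y\cup Z=X\cup Y$. Then $g(x)\lhd z'$. So the test $(\Gamma',g(x),y',\chi)\succeq\tau$ has its position in $\Diamond_0X\cup\Diamond_0Y$. Hence $(\Gamma',y')\Rightarrow\chi$ is derivable, which proves (6).

Put $Y':=\Diamond X\vee\Diamond Y$. By (6) we have $\Diamond_0(X\vee Y)\subseteq Y'$. If $\mathsf 4\in\mathrm{Ax}$, then (6) applied to $\Diamond X$ and $\Diamond Y$ also gives $\Diamond_0Y'\subseteq Y'$. In either case $\Diamond(X\vee Y)\subseteq Y'$.

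*Axiom $\mathsf I$.* Here $\Gamma{\downarrow}x=(\Gamma,x)$ for all $\Gamma$ and $x$. We first show that $\Box_0Y$ is closed. Let $t=(\Lambda,v)\in\operatorname{cl}\Box_0Y$. To prove $s(t)\in\operatorname{cl}Y=Y$, let $Y$ settle $\sigma=(\Gamma,x,y,\chi)$, and let $h$ witness $s(t)\preceq(\Gamma,x)$. Then $h(v)\lhd x$, so $\tau:=(\Gamma,h(v),y,\chi)$ is a test. It has the same sequent as $\sigma$, and $t\preceq\operatorname{pos}\tau$. It therefore suffices to show that $\Box_0Y$ settles $\tau$.

Let $g$ witness $\tau\preceq(\Gamma',z',y',\chi)$, and put $x':=g(x)$, so that $z'\lhd x'$. There are two cases.

- If $(\Gamma',z')\in Z$, then $(\Gamma',x')\in Z$. So the test $(\Gamma',x',y',\chi)\succeq\sigma$ is derivable.
- If $(\Gamma',z')\in\Box_0Y$, put $\Gamma'':=\Gamma'[x':(\Gamma')^\Box(z')]$. Then $(\Gamma'',x')\in Y$ by (4). So the test $(\Gamma'',x',y',\chi)\succeq\sigma$ is derivable, and we apply $\Box^\bullet$.

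In both cases $(\Gamma',y')\Rightarrow\chi$ is derivable. Hence $\Box Y=\Box_0Y$.

Now let $t=(\Lambda,v)\in\Diamond X\to\Box Y$. We show that $s(t)\in X\to Y$. Let $h$ witness $s(t)\preceq(\Gamma,x)$, where $(\Gamma,x)\in X$, and put $z:=h(v)$. Then $t\preceq(\Gamma,z)$ and $(\Gamma,z)\in\Diamond_0X$, so $(\Gamma,z)\in\Box Y=\Box_0Y$. By (4) we get $(\Gamma[x:\Gamma^\Box(z)],x)\in Y$, and Lemma 4.4(2) gives $(\Gamma,x)\in Y$. Thus $t\in\Box(X\to Y)$. ∎

### 4.3 Cut-free completeness

Interpret each letter $p\in\Sigma$ by $\operatorname{Der}(p)$, and let $[\![\varphi]\!]\in\mathbb A$ be the resulting value of $\varphi\in\Sigma$.

**Lemma 4.7 (Truth lemma).** *Let $t=(\Lambda,v)\in P$, and let $\varphi\in\Sigma$ be allowed at $v$.*

*(a) If $\varphi\in\Lambda(v)$, then $t\in[\![\varphi]\!]$.*

*(b) If $t\in[\![\varphi]\!]$, then $t\in\operatorname{Der}(\varphi)$.*

*Proof.* We prove both claims by induction on $\varphi$. In the graded universe, inclusions are meant at the level of $v$. If $\Box\psi$ or $\Diamond\psi$ is allowed there, then this level is below $d$, and $\psi$ is allowed at the next level. For letters use $\mathsf{id}$, and for $\bot$ use $Z\subseteq0\subseteq\operatorname{Der}(\bot)$.

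*Cases $\varphi=\psi\wedge\theta$ and $\varphi=\psi\vee\theta$.* Claim (a) follows from the induction hypothesis and Lemma 4.4(2). Claim (b) follows by $\wedge^\circ$ and $\vee^\circ$, where for disjunction we use that $\operatorname{Der}(\varphi)$ is closed.

*Case $\varphi=\psi\to\theta$.* For (a), let $t\preceq(\Gamma,x)\in[\![\psi]\!]$. Then $\varphi\in\Gamma(x)$. By induction, $(\Gamma,x)\Rightarrow\psi$ is derivable and $(\Gamma[x:\theta],x)\in[\![\theta]\!]$. So $(\Gamma,x)\in[\![\theta]\!]$ by Lemma 4.4(2). For (b), the position $(\Lambda[v:\psi],v)\succeq t$ lies in $[\![\psi]\!]$, and hence in $[\![\theta]\!]\subseteq\operatorname{Der}(\theta)$. Now apply $\to^\circ$.

*Case $\varphi=\Box\psi$.* For (a), the new node of $s(t)$ carries $\psi$, so $t\in\Box_0[\![\psi]\!]$. For (b), the induction hypothesis and $\Box^\circ$ show that the closed set $\operatorname{Der}(\varphi)$ contains $\Box_0[\![\psi]\!]$.

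*Case $\varphi=\Diamond\psi$.* For (a), we have $(\Lambda[v:\langle\psi\rangle],v)\in\Diamond_0[\![\psi]\!]$, so Lemma 4.4(2) applies. For (b), the induction hypothesis and $\Diamond^\circ$ show that the closed set $\operatorname{Der}(\varphi)$ contains $\Diamond_0[\![\psi]\!]$. If $\mathsf 4\in\mathrm{Ax}$, it also contains $\Diamond_0\operatorname{Der}(\varphi)$, by $\mathsf 4^\circ$. So it contains $\Diamond[\![\psi]\!]$. ∎

**Theorem 4.8 (Completeness).** *In either universe, the following are equivalent:*

1. *$\varphi_0\in\mathsf L$;*
2. *$\mathbb A$ validates $\varphi_0$;*
3. *$\varphi_0$ is derivable in $\mathcal C_{\mathsf L}$.*

*Proof.* Proposition 4.6 shows that (1) implies (2). If (2) holds, then $\varepsilon\in[\![\varphi_0]\!]$, and Lemma 4.7(b) gives (3). Theorem 3.8 shows that (3) implies (1). ∎

The flat universe is available for every $\mathrm{Ax}$, so all our calculi are complete without cut. As a first application, we determine where $\mathsf C$ and $\mathsf N$ can be needed. An occurrence of a subformula is *negative* if it lies within an odd number of antecedents of implications, and *positive* otherwise.

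**Corollary 4.9.** *Let $\varphi\in\mathsf L$. If no disjunction occurs negatively in $\varphi$, then $\varphi\in\mathsf{CK}\oplus(\mathrm{Ax}\setminus\{\mathsf C\})$. If $\bot$ does not occur negatively in $\varphi$, then $\varphi\in\mathsf{CK}\oplus(\mathrm{Ax}\setminus\{\mathsf N\})$.*

*Proof.* In a derivation of $\varphi$, every input formula occurs negatively in $\varphi$, and every output formula occurs positively or is $\bot$. Under the first hypothesis $\vee^\bullet$ is therefore not used, and no other rule depends on $\mathsf C$.

Under the second hypothesis $\bot^\bullet$ is not used. Every other rule whose conclusion has output $\bot$ also has a premiss with output $\bot$. Since derivations are finite, no such sequent occurs, and so $\mathsf n$ is not used. In both cases we conclude by soundness for the smaller set of axioms. ∎

For example, $\mathsf{IK}$ and $\mathsf{CK}\oplus\mathsf I$ have the same theorems in the connectives $\wedge,\to,\Box,\Diamond$.

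### 4.4 The finite model property

A preorder is a *well-quasi-order* (wqo) if every infinite sequence $a_0,a_1,\dots$ has $i<j$ with $a_i\preceq a_j$. In a wqo, every infinite sequence has an infinite ascending subsequence, and there is no infinite strictly increasing chain of upsets.

We use the following form of Kruskal's theorem [17]. In every infinite sequence of finite rooted trees whose nodes are coloured from a finite set, some tree maps into a later one by an injection that preserves colours and the proper-descendant relation.

**Proposition 4.10.** *The algebra $\mathbb A$ is finite in the graded universe. If $\mathsf 4\in\mathrm{Ax}$, it is finite in the flat universe.*

*Proof.* We first show that in both cases the tests form a wqo. Colour each node $u$ of a test $(\Gamma,x,y,\chi)$ by $\Gamma(u)$, by $\chi$, and by whether $u=x$ and whether $u=y$. There are finitely many colours, and a colour-preserving morphism witnesses $\preceq$ between tests.

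If $\mathsf 4\in\mathrm{Ax}$, then $\lhd$ is the proper-descendant relation or its reflexive closure. So the injections given by Kruskal's theorem are morphisms.

In the graded universe, let the *type* of a node consist of its level, its colour and the set of types of its children. By downward induction on the level, there are finitely many types. If the roots of two tests have the same type, we obtain a colour-preserving morphism by starting at the root and sending each child to a child of the same type. So the tests again form a wqo.

The map $(\Lambda,v)\mapsto(\Lambda,v,v,\bot)$ embeds $P$ into the tests, so $P$ is a wqo as well. For a test $\tau$, define the upset
$$B_\tau:=\{t\in P\mid\text{every test }\tau'\succeq\tau\text{ with }t\preceq\operatorname{pos}\tau'\text{ is derivable}\}.$$
Since the tests settled by $X$ form an upset, we have
$$\operatorname{cl}X=\bigcap\{B_\tau\mid X\text{ settles }\tau\}.$$
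It therefore suffices to show that there are only finitely many sets $B_\tau$.

Suppose $B_{\tau_0},B_{\tau_1},\dots$ are pairwise distinct. Passing to a subsequence, we may assume that $\tau_0\preceq\tau_1\preceq\cdots$. But $\tau\preceq\sigma$ implies $B_\tau\subseteq B_\sigma$. So we obtain an infinite strictly increasing chain of upsets of $P$, which is impossible. ∎

**Theorem 4.11 (Finite model property).** *For every $\mathrm{Ax}\subseteq\{\mathsf N,\mathsf C,\mathsf I,\mathsf D,\mathsf T,\mathsf 4\}$, the logic $\mathsf{CK}\oplus\mathrm{Ax}$ has the finite model property.*

*Proof.* Let $\varphi_0\notin\mathsf L$. By Lemma 2.4 it suffices to refute $\varphi_0$ in a finite $\mathsf L$-algebra. Theorem 4.8 and Proposition 4.10 provide one if $\mathsf 4\in\mathrm{Ax}$, and also if $\mathsf T,\mathsf 4\notin\mathrm{Ax}$.

In the remaining case $\mathsf T\in\mathrm{Ax}$ and $\mathsf 4\notin\mathrm{Ax}$, and we use the familiar reflexive translation. Let $\mathsf L^-:=\mathsf{CK}\oplus(\mathrm{Ax}\setminus\{\mathsf T\})$. Obtain $\varphi_0^+$ from $\varphi_0$ by recursively replacing $\Box\psi$ with $\psi\wedge\Box\psi$ and $\Diamond\psi$ with $\psi\vee\Diamond\psi$. By $\mathsf T$, the two formulas are equivalent in $\mathsf L$, so $\varphi_0^+\notin\mathsf L^-$. Hence some finite $\mathsf L^-$-algebra refutes $\varphi_0^+$. The same Heyting algebra with the operators
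$$\Box^+a:=a\wedge\Box a,\qquad\Diamond^+a:=a\vee\Diamond a$$
then refutes $\varphi_0$.

This is a CK-algebra, since $\Box^+$ preserves finite meets, $\Diamond^+$ is monotone, and $\Box^+a\wedge\Diamond^+b\le(a\wedge b)\vee\Diamond(a\wedge b)$. It validates $\mathsf T$, and hence $\mathsf D$. It clearly inherits $\mathsf N$ and $\mathsf C$. It inherits $\mathsf I$ because
$$\Diamond^+a\to\Box^+b\ \le\ (a\to b)\wedge(\Diamond a\to\Box b)\ \le\ \Box^+(a\to b).$$
So it is a finite $\mathsf L$-algebra. ∎

**Theorem 4.12 (Decidability).** *For every $\mathrm{Ax}\subseteq\{\mathsf N,\mathsf C,\mathsf I,\mathsf D,\mathsf T,\mathsf 4\}$, the logic $\mathsf{CK}\oplus\mathrm{Ax}$ is decidable.*

*Proof.* Given a formula, search in parallel for a derivation and for a finite $\mathsf L$-algebra that refutes it. Both kinds of certificate can be checked effectively. By Theorem 4.8 and the proof of Theorem 4.11, exactly one of them exists. ∎

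## 5 Conclusion

We have shown that every combination of the axioms separating $\mathsf{CK}$ from $\mathsf{IK}$, together with any of $\mathsf D$, $\mathsf T$ and $\mathsf 4$, gives a decidable logic with a cut-free calculus and the finite model property. A single argument suffices because the three axioms govern independent features of the calculus:

> $\mathsf I$ determines what survives when the output moves, $\mathsf C$ determines where a disjunction may be split, and $\mathsf N$ determines where a contradiction may be used.

In particular, the correspondence between pruning and an interaction axiom, found in [7] for monotone modal logic, holds throughout this family of normal modal logics.

Several questions remain. For the transitive logics, our finiteness argument gives no explicit bound on the size of a countermodel, and we have not determined the complexity of the decision problems. We have also not treated the Euclidean axiom, which in the absence of $\mathsf I$ seems to require a pruning that retains part of the surrounding tree. Finally, it would be interesting to know whether such an intermediate pruning yields finite models for the transitive extensions of $\mathsf{FIK}$.
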